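\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbf{f}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\tf}{\tilde{\mathbf{f}}}
\newcommand{\tU}{\tilde{\mathbf{U}}}
\newcommand{\tB}{\tilde{\mathbf{B}}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title[A short proof of the framed construction]{A short proof of the framed construction of canonical bases of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B37}
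\keywords{Canonical basis, Tensor product, Cartan component, Positivity}

\begin{abstract}
Fang and Lan proved that a tensor product of integrable highest weight modules of a quantum group of symmetric type embeds, compatibly with canonical bases, in a simple module of a framed quantum group. We give a short proof of this theorem and of the positivity properties that follow from it, for any number of factors. The point is that their isomorphism is the embedding of a Cartan component for the framed quantum group, which is an isometry, followed by a coordinate projection.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $\UU$ be the quantized enveloping algebra of a $Y$-regular root datum whose Cartan datum $(I,\cdot)$ is symmetric, and let $\ff\cong\UU^-$ be Lusztig's algebra. For a dominant weight $\lambda$, we write $\Lambda_\lambda$ for the simple integrable $\UU$-module of highest weight $\lambda$. The notation is that of \cite{Lusztig-1993} and is recalled in section \ref{sec:prelim}.

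In \cite{Lusztig-1990,Lusztig-1991}, Lusztig constructed the canonical bases $\BB$ of $\ff$ and $\BB(\Lambda_\lambda)$ of $\Lambda_\lambda$, and his geometric method shows that their structure constants are positive. In \cite{Kashiwara-1991}, Kashiwara obtained the same bases from crystals. In \cite{Bao-Wang-2016}, Bao-Wang extended the method of \cite{Lusztig-1992} to define the canonical basis $\BB(\Lambda_\xi\otimes\Lambda_\lambda)$ of a tensor product in Kac-Moody type. The positivity of this basis was first obtained by categorification, through the works of Zheng \cite{Zheng-2014}, Li \cite{Li-2014} and Webster \cite{Webster-2015}, see also \cite{Fang-Lan-2023}.

In \cite{Fang-Lan-2025}, Fang-Lan reduced this positivity to the case of a simple module. They add a framing vertex $i'$ for each $i\in I$, which gives a bigger quantum group $\tU$. Inside a simple $\tU$-module $\tL_{\xi\odot\lambda}$ they consider the image $\Lambda_{\xi,\lambda}$ of $\ff\theta_\lambda\ff$, where $\theta_\lambda$ is a product of divided powers of the new generators. Their main theorem \cite[Theorems 3.8, 4.7]{Fang-Lan-2025} says that $\Lambda_{\xi,\lambda}$ is spanned by a part of the canonical basis of $\tL_{\xi\odot\lambda}$, and that an explicit map
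$$\varphi:\Lambda_{\xi,\lambda}\rightarrow\Lambda_\xi\otimes\Lambda_\lambda$$
is a $\UU$-module isomorphism carrying this part onto $\BB(\Lambda_\xi\otimes\Lambda_\lambda)$. The main obstacle in their proof is that $\varphi$ does not preserve the bilinear forms. They overcome it by developing Kashiwara's operators and crystal lattices for $\ff\theta_\lambda\ff$ and $\Lambda_{\xi,\lambda}$.

The present paper proves the same theorem by factoring $\varphi$ through a map which does preserve the forms. The argument has four steps.\\
\textbf{Step 1}. The weight $\xi\odot\lambda$ is the sum of $\xi\odot0$ and $0\odot\lambda$, so there is the embedding of the Cartan component $\chi:\tL_{\xi\odot\lambda}\rightarrow\tL_{\xi\odot0}\otimes\tL_{0\odot\lambda}$. We observe that $\varphi=(p\otimes\Id)\chi$, where $p$ discards the degrees that involve a framing vertex, see Proposition \ref{prop:phi}.\\
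\textbf{Step 2}. Since $\chi$ is an isometry, it sends a canonical basis element to a single pure tensor modulo $v^{-1}$, see Lemma \ref{lem:cartan}.\\
\textbf{Step 3}. The canonical basis elements appearing in vectors of $\Lambda_{\xi,\lambda}$ span a $\UU$-submodule, by positivity. Complete reducibility for $\mathfrak{sl}_2$ forces this submodule to be $\Lambda_{\xi,\lambda}$, see Proposition \ref{prop:basis}.\\
\textbf{Step 4}. By Steps 1 and 2, $\varphi$ sends each of these elements to a canonical basis element or to zero. A highest one sent to zero would be killed by all $E_i$, and on such elements $\varphi$ is visibly nonzero, see Theorem \ref{thm:main}.

The positivity statements of \cite{Fang-Lan-2025} follow at once, see Theorem \ref{thm:positive}. The case of several factors, which is outlined in \cite[Section 4.4]{Fang-Lan-2025}, is proved in section \ref{sec:general}. With our definition, $\varphi$ is well defined and $\UU$-linear without any verification. The proof involves no Kashiwara operators, no higher order Serre relations and no dimension count, and no bilinear form has to be computed. Its inputs are standard facts from \cite{Lusztig-1993} and the theorem of \cite{Bao-Wang-2016} that defines the canonical basis of a tensor product. No result of \cite{Fang-Lan-2025} is used.

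We remark that the module $\Lambda_{\xi,\lambda}$, and an isomorphism between it and the tensor product, go back to Li \cite{Li-2014}. In \cite{Fang-He-2025,Fang-He-2026}, Fang-He identified $\ff\theta_\lambda\ff$ with the tensor product of a Verma module and $\Lambda_\lambda$, compatibly with canonical bases. This led them to much stronger positivity theorems for the modified quantum group, see also \cite{Fang-He-2026b}. We do not reprove those theorems. Our argument stays among integrable modules and needs no canonical basis for a tensor product with a Verma module. In type $A$, tensor products of exterior powers are realized as subquotients of simple modules of higher rank in \cite[Lemma 7.3]{AI-2026}.

We also remark that the compatibility of $\chi$ with canonical bases is known, see \cite[Proposition 25.1.2]{Lusztig-1993} and \cite[Proposition 2.11]{Bao-Wang-2016}. We prove the form that we need by the leading term argument of \cite[Lemma 14.2.2]{Lusztig-1993}. The statement in Step 3 is close to Kashiwara's theorem on Demazure modules \cite{Kashiwara-1993}, which we do not use. Our contribution is the factorization in Step 1, together with the arguments in Steps 3 and 4.

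\section{Preliminaries}\label{sec:prelim}

Let $(I,\cdot)$ be a symmetric Cartan datum, so that $i\cdot i=2$ for all $i\in I$, and let $(Y,X,\langle,\rangle,\ldots)$ be a $Y$-regular root datum of this type. Vector spaces are over $\mathbb{Q}(v)$. For a set $R$ of scalars and a set $B$ of vectors, $R[B]$ denotes the set of finite linear combinations of $B$ with coefficients in $R$. We say that a basis element \emph{appears} in a vector if its coefficient there is nonzero.

\subsection{The algebras $\ff$ and $\UU$}
The algebra $\ff$ has generators $\theta_i$ for $i\in I$ and is graded by $\NN[I]$. We write $|x|$ for the degree of a homogeneous element and $\tr|x|$ for the sum of its coordinates. The comultiplication $r:\ff\rightarrow\ff\otimes\ff$ sends $\theta_i$ to $\theta_i\otimes1+1\otimes\theta_i$, and is multiplicative for the product $(x_1\otimes x_2)(y_1\otimes y_2)=v^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2$. We write $r(x)=\sum x_1\otimes x_2$ with homogeneous factors.

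The algebra $\UU=\UU^-\UU^0\UU^+$ has generators $E_i,F_i,K_\mu$ for $i\in I$ and $\mu\in Y$. The isomorphism $\ff\rightarrow\UU^-$ with $\theta_i\mapsto F_i$ is written $x\mapsto x^-$. The comultiplication of $\UU$ is given by
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad\Delta(F_i)=1\otimes F_i+F_i\otimes K_{-i},\quad\Delta(K_\mu)=K_\mu\otimes K_\mu.$$
We have $\Delta(x^-)=\sum x_2^-\otimes x_1^-K_{-|x_2|}$, because both sides are multiplicative in $x$ and they agree on generators. The bar-involutions of $\ff$ and $\UU$ fix $\theta_i,E_i,F_i$ and invert $v$ and $K_\mu$.

\subsection{The module $\Lambda_\lambda$}\label{sec:module}
For dominant $\lambda\in X$, the simple integrable module
$$\Lambda_\lambda=\ff\Big/\sum_{i\in I}\ff\theta_i^{\langle i,\lambda\rangle+1}$$
inherits a grading and a bar-involution from $\ff$. Its highest weight vector $\eta_\lambda$ is the image of $1$. The operators $F_i$ and $E_i$ have degrees $i$ and $-i$. If a nonzero vector $m$ of weight $\lambda$ in an integrable module is killed by all $E_i$, then $\eta_\lambda\mapsto m$ extends to a homomorphism \cite[Proposition 3.5.8]{Lusztig-1993}, which is injective by simplicity. In particular, for dominant $\alpha,\beta$ we have the embedding of the Cartan component
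$$\chi:\Lambda_{\alpha+\beta}\rightarrow\Lambda_\alpha\otimes\Lambda_\beta,\qquad\eta_{\alpha+\beta}\mapsto\eta_\alpha\otimes\eta_\beta.$$

Let $\rho$ be the anti-automorphism of $\UU$ with $\rho(E_i)=vK_iF_i$, $\rho(F_i)=vK_{-i}E_i$ and $\rho(K_\mu)=K_\mu$. By \cite[Proposition 19.1.2]{Lusztig-1993}, exactly one bilinear form on $\Lambda_\lambda$ satisfies $(\eta_\lambda,\eta_\lambda)=1$ and $(um,m')=(m,\rho(u)m')$ for all $u\in\UU$. Since $\Delta\rho=(\rho\otimes\rho)\Delta$, the product form on $\Lambda_\alpha\otimes\Lambda_\beta$ satisfies the second identity too. By uniqueness, \emph{$\chi$ is an isometry}.

For any integrable module $M$ and any $m\in M$, $x\in\ff$, $i\in I$, we have
\begin{gather}
x^-(m\otimes\eta_\lambda)=\sum v^{-\langle|x_2|,\lambda\rangle}x_2^-m\otimes x_1^-\eta_\lambda,\label{eq:action}\\
M\otimes\Lambda_\lambda=\UU^-(M\otimes\eta_\lambda),\label{eq:generate}\\
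M=\ker E_i\oplus F_iM.\label{eq:sl2}
\end{gather}
The first identity comes from the formula for $\Delta(x^-)$. The second follows from $m\otimes F_im'=F_i(m\otimes m')-F_im\otimes K_{-i}m'$ by induction on the degree in $\Lambda_\lambda$, compare \cite[Lemma 2.3]{Bao-Wang-2016}. The third holds because $M$ is a direct sum of finite-dimensional simple modules for the subalgebra generated by $E_i,F_i,K_{\pm i}$.

\subsection{Canonical basis}
Let $\BB$ be the canonical basis of $\ff$. By its definition in \cite[Section 14.4]{Lusztig-1993}, it consists of homogeneous bar-invariant elements, it contains the divided powers $\theta_i^{(n)}$, and it is a subset of the canonical basis attached to any Cartan datum containing $(I,\cdot)$.

\begin{theorem}[{\cite[Theorems 14.3.2, 14.4.11, 14.4.13, Proposition 19.3.3]{Lusztig-1993}}]\label{thm:Lusztig}
Let $i\in I$ and $n\in\NN$, and let $\lambda$ be dominant.\\
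{\rm(a)} For $b,b'\in\BB$, we have $bb'\in\NN[v,v^{-1}][\BB]$ and $r(b)\in\NN[v,v^{-1}][\BB\otimes\BB]$.\\
{\rm(b)} The subspace $\theta_i^n\ff$ is spanned by a subset of $\BB$. If $b\in\BB\setminus\theta_i\ff$, then $\theta_i^{(n)}b$ is congruent modulo $\theta_i^{n+1}\ff$ to an element of $\BB$ of the same degree. The analogous statements hold for right multiplication.\\
{\rm(c)} The map $b\mapsto b^-\eta_\lambda$ is a bijection from $\{b\in\BB\mid b^-\eta_\lambda\neq0\}$ onto a basis $\BB(\Lambda_\lambda)$ of $\Lambda_\lambda$.\\
{\rm(d)} For $c,c'\in\BB(\Lambda_\lambda)$, we have $(c,c')\in\delta_{c,c'}+v^{-1}\ZZ[v^{-1}]$.
\end{theorem}

For dominant $\lambda_1,\ldots,\lambda_n$, put $T_n=\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}$. By a \emph{pure tensor} we always mean an element $b_1\otimes\cdots\otimes b_n$ with $b_k\in\BB(\Lambda_{\lambda_k})$. Let $\mathcal{L}(T_n)$ be the $\ZZ[v^{-1}]$-span of the pure tensors. The involution $\Psi$ is the bar-involution on $T_1$. On $T_n=T_{n-1}\otimes\Lambda_{\lambda_n}$ it is given by $m\otimes m'\mapsto\Theta(\Psi(m)\otimes\overline{m'})$, where $\Theta$ is the quasi-$\mathcal{R}$-matrix. We need only the following two properties, see \cite[Section 2]{Bao-Wang-2016}:
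\begin{equation}\label{eq:Psi}
\Psi(uz)=\overline{u}\,\Psi(z),\quad\Psi(m\otimes\eta_{\lambda_n})=\Psi(m)\otimes\eta_{\lambda_n}\qquad(u\in\UU,\ z\in T_n,\ m\in T_{n-1}).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.9]{Bao-Wang-2016}}]\label{thm:BW}
{\rm(a)} For each pure tensor, the coset $b_1\otimes\cdots\otimes b_n+v^{-1}\mathcal{L}(T_n)$ contains exactly one $\Psi$-fixed element $b_1\diamondsuit\cdots\diamondsuit b_n$. The only $\Psi$-fixed element of $v^{-1}\mathcal{L}(T_n)$ is zero.\\
{\rm(b)} The elements $b_1\diamondsuit\cdots\diamondsuit b_n$ form a basis $\BB(T_n)$ of $T_n$, called the canonical basis, and a $\ZZ[v^{-1}]$-basis of $\mathcal{L}(T_n)$.
\end{theorem}

\section{Framed construction of the tensor product}

Let $\xi,\lambda\in X$ be dominant.

\subsection{Framed Cartan datum and root datum}\label{sec:framed}
As in \cite[Section 3.1]{Fang-Lan-2025}, we assume that $Y=Y^0\oplus\ZZ[I]$ in order to frame the root datum. The positivity statements will not need this assumption. Fix a subset $J\subset I$ containing every $i$ with $\langle i,\lambda\rangle\neq0$. The setting of \cite{Fang-Lan-2025} is $J=I$, and other choices occur only in section \ref{sec:general}.

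Put $\tilde I=I\sqcup\{j'\mid j\in J\}$, with $i\cdot j'=-\delta_{i,j}$ and $j'\cdot k'=2\delta_{j,k}$ for $i\in I$ and $j,k\in J$. Put $\tilde Y=Y^0\oplus\ZZ[\tilde I]$ and $\tilde X=\mathrm{Hom}(\tilde Y,\ZZ)$. The simple root of $k\in\tilde I$ takes the value $l\cdot k$ on $l\in\tilde I$. On $Y^0$ it agrees with the old simple root if $k\in I$, and vanishes otherwise. This is a $\tilde Y$-regular root datum of symmetric type, so section \ref{sec:prelim} applies to it. We mark its objects with a tilde. Then $\ff\subset\tf$, $\BB\subset\tB$ and $\UU\subset\tU$, compatibly with the comultiplications and bar-involutions.

Let $\theta_\lambda=\prod_{j\in J}\theta_{j'}^{(\langle j,\lambda\rangle)}$, a product of commuting factors. Note that $\theta_\lambda^-$ commutes with $E_i$ and that $i\cdot|\theta_\lambda|=-\langle i,\lambda\rangle$ for $i\in I$. Define $\xi\odot\lambda\in\tilde X$ by
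$$\langle\mu,\xi\odot\lambda\rangle=\langle\mu,\xi+\lambda\rangle+\langle\mu,|\theta_\lambda|\rangle\ \ (\mu\in Y),\qquad\langle j',\xi\odot\lambda\rangle=\langle j,\lambda\rangle\ \ (j\in J).$$
Then $\langle i,\xi\odot\lambda\rangle=\langle i,\xi\rangle$ for $i\in I$, so $\xi\odot\lambda$ is dominant. The definition is additive in the pair $(\xi,\lambda)$, so $\xi\odot\lambda=\xi\odot0+0\odot\lambda$. Hence we have the $\tU$-module homomorphism
$$\chi:\tL_{\xi\odot\lambda}\rightarrow\tL_{\xi\odot0}\otimes\tL_{0\odot\lambda},\qquad\eta\mapsto\eta'\otimes\eta'',$$
where $\eta,\eta',\eta''$ denote the three highest weight vectors.

\subsection{Framed construction of $\Lambda_\xi\otimes\Lambda_\lambda$}
We first locate $\Lambda_\xi$ and $\Lambda_\lambda$ in the two factors of the target of $\chi$, compare \cite[Proposition 3.4, Lemma 5.3]{Fang-Lan-2025}.

\begin{lemma}\label{lem:factors}
{\rm(a)} For $b\in\BB$, both $\theta_\lambda b$ and $b\theta_\lambda$ belong to $\tB$.\\
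{\rm(b)} There are $\UU$-module embeddings $\Lambda_\xi\rightarrow\tL_{\xi\odot0}$ and $\Lambda_\lambda\rightarrow\tL_{0\odot\lambda}$ with $\eta_\xi\mapsto\eta'$ and $\eta_\lambda\mapsto\theta_\lambda^-\eta''$. They send canonical basis elements to canonical basis elements.
\end{lemma}
\begin{proof}
(a) Suppose that the degree of $b\in\tB$ does not involve $j'$. Then $b\notin\theta_{j'}\tf$, and $\theta_{j'}^{n+1}\tf$ is zero in degree $|b|+nj'$. So $\theta_{j'}^{(n)}b\in\tB$ by Theorem \ref{thm:Lusztig}(b). Apply this to each $j\in J$ in turn, and argue in the same way on the right.

(b) The left ideal defining $\tL_{0\odot\lambda}$ is zero in degree $|\theta_\lambda|$, so $\theta_\lambda^-\eta''\neq0$. The vectors $\eta'$ and $\theta_\lambda^-\eta''$ are killed by $E_i$ for $i\in I$, and their weights restrict to $\xi$ and $\lambda$ on $Y$. This gives the embeddings. They send $b^-\eta_\xi$ to $b^-\eta'$ and $b^-\eta_\lambda$ to $(b\theta_\lambda)^-\eta''$, so the last claim follows from $\BB\subset\tB$ and (a).
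\end{proof}

We treat these embeddings as inclusions, so that $\eta_\xi=\eta'$ and $\eta_\lambda=\theta_\lambda^-\eta''$. The submodule $\Lambda_\xi=\UU^-\eta'$ is the sum of the homogeneous components of $\tL_{\xi\odot0}$ with degrees in $\NN[I]$. Let
$$p:\tL_{\xi\odot0}\rightarrow\Lambda_\xi$$
be the projection along the other components. For degree reasons, $p$ is $\UU$-linear, $pF_{j'}=0$ for $j\in J$, and $p$ either fixes or kills each canonical basis element.

\begin{definition}
Let $\Lambda_{\xi,\lambda}\subset\tL_{\xi\odot\lambda}$ be the span of the vectors $(x\theta_\lambda y)^-\eta$ with $x,y\in\ff$. Let $\varphi$ be the restriction of $(p\otimes\Id)\chi$ to $\Lambda_{\xi,\lambda}$.
\end{definition}

The subspace $\theta_\lambda^-\UU^-\eta=\theta_\lambda^-\UU\eta$ is stable under $\UU^0\UU^+$. Hence $\Lambda_{\xi,\lambda}$ is a $\UU$-submodule, and $\varphi$ is $\UU$-linear. Formula \eqref{eq:phi} below shows that $\varphi$ is the map of \cite[Theorem 3.8]{Fang-Lan-2025}.

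\begin{proposition}\label{prop:phi}
For $x,y\in\ff$, we have
\begin{equation}\label{eq:phi}
\varphi((x\theta_\lambda y)^-\eta)=x^-(y^-\eta_\xi\otimes\eta_\lambda)=\sum v^{|x_2|\cdot|\theta_\lambda|}x_2^-y^-\eta_\xi\otimes x_1^-\eta_\lambda.
\end{equation}
The image of $\varphi$ is $\Lambda_\xi\otimes\Lambda_\lambda$, and $\varphi(\overline m)=\Psi\varphi(m)$ for all $m\in\Lambda_{\xi,\lambda}$.
\end{proposition}
\begin{proof}
For $i\in I$ we have $\langle i,0\odot\lambda\rangle=0$, so $F_i\eta''=0$ and $K_i\eta''=\eta''$. Hence $\chi(y^-\eta)=y^-\eta'\otimes\eta''$. Since $pF_{j'}=0$, we have $(p\otimes\Id)\Delta(F_{j'})=(1\otimes F_{j'})(p\otimes\Id)$. Therefore $\varphi((\theta_\lambda y)^-\eta)=y^-\eta'\otimes\theta_\lambda^-\eta''$. Applying $x^-$ and using \eqref{eq:action} gives \eqref{eq:phi}. The image is then given by \eqref{eq:generate}. Finally, the vectors $(x\theta_\lambda y)^-\eta$ with $x,y\in\BB$ are bar-invariant and span $\Lambda_{\xi,\lambda}$, and their images are $\Psi$-fixed by \eqref{eq:Psi}.
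\end{proof}

\section{Framed construction of the canonical basis}

\subsection{The Cartan component}
This subsection holds for any $Y$-regular root datum of symmetric type. We shall apply it to the framed one.

\begin{lemma}\label{lem:cartan}
For dominant $\alpha,\beta$, there is an injective map $t$ from $\BB(\Lambda_{\alpha+\beta})$ to the set of pure tensors $P=\BB(\Lambda_\alpha)\otimes\BB(\Lambda_\beta)$ such that
$$\chi(c)\in t(c)+v^{-1}\NN[v^{-1}][P]\quad\textrm{for all }c\in\BB(\Lambda_{\alpha+\beta}).$$
\end{lemma}
\begin{proof}
By \eqref{eq:action} and Theorem \ref{thm:Lusztig}(a),(c), we have $\chi(c)\in\NN[v,v^{-1}][P]$. Let $v^d$ be the highest power of $v$ in this expansion, and let $a_z\in\NN$ be the coefficient of $v^dz$ for $z\in P$. Since $\chi$ is an isometry, Theorem \ref{thm:Lusztig}(d) for $\Lambda_\alpha$ and $\Lambda_\beta$ gives
$$(c,c)=(\chi(c),\chi(c))\in v^{2d}\Big(\sum_{z\in P}a_z^2+v^{-1}\ZZ[v^{-1}]\Big).$$
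But $(c,c)\in1+v^{-1}\ZZ[v^{-1}]$. So $d=0$, one $a_z$ equals $1$, and the others vanish. Let $t(c)$ be this $z$. The constant term of $(c,c')=(\chi(c),\chi(c'))$ is now both $\delta_{c,c'}$ and $\delta_{t(c),t(c')}$, so $t$ is injective.
\end{proof}

The next statement is \cite[Theorem 22.1.7]{Lusztig-1993}. It is formulated there for simply laced data, so we include a proof for all symmetric data.

\begin{corollary}\label{cor:EF}
For dominant $\beta$ and $i\in I$, the matrices of $E_i$ and $F_i$ in the basis $\BB(\Lambda_\beta)$ have entries in $\NN[v,v^{-1}]$.
\end{corollary}
\begin{proof}
For $F_i$, use Theorem \ref{thm:Lusztig}(a),(c). For $b\in\BB$, let $r_i(b)\otimes\theta_i$ and $\theta_i\otimes{}_ir(b)$ be the components of $r(b)$ whose second, respectively first, factor has degree $i$. By \cite[Proposition 3.1.6, Lemma 1.2.14]{Lusztig-1993},
$$E_ib^--b^-E_i=\frac{K_i\,{}_ir(b)^--r_i(b)^-K_{-i}}{v-v^{-1}},\qquad{}_ir(b)=v^{i\cdot|b|-2}\,\overline{r_i(b)}.$$
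Thus $E_ib^-\eta_\beta=(\overline g-g)/(v-v^{-1})$, where $g=v^{-\langle i,\beta\rangle}r_i(b)^-\eta_\beta$. Choose a dominant $\alpha$ with $\langle i,\alpha\rangle>0$. By \eqref{eq:action}, $F_i\eta_\alpha\otimes g$ is the component of $\chi(b^-\eta_{\alpha+\beta})$ whose first factor has degree $i$. So $g\in\NN[v^{-1}][\BB(\Lambda_\beta)]$ by Lemma \ref{lem:cartan}. It remains to note that $(v^n-v^{-n})/(v-v^{-1})\in\NN[v,v^{-1}]$ for $n\geqslant0$.
\end{proof}

\subsection{Framed construction of $\BB(\Lambda_\xi\otimes\Lambda_\lambda)$}

\begin{definition}
Let $C$ be the set of elements of $\tB(\tL_{\xi\odot\lambda})$ that appear in some vector of $\Lambda_{\xi,\lambda}$. Let $S=\{(\theta_\lambda b)^-\eta\mid b\in\BB\}\setminus\{0\}$.
\end{definition}

By Lemma \ref{lem:factors}(a), we have $S\subset C$. By Theorem \ref{thm:Lusztig}(c), $C$ consists of the nonzero vectors $b^-\eta$ such that $b\in\tB$ appears in some element of $\ff\theta_\lambda\ff$. So it is the set $\tB(\Lambda_{\xi,\lambda})$ of \cite[Definition 4.4]{Fang-Lan-2025}.

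\begin{proposition}\label{prop:basis}
{\rm(a)} If $c\in C$ and $E_ic=0$ for all $i\in I$, then $c\in S$.\\
{\rm(b)} The set $C$ is a basis of $\Lambda_{\xi,\lambda}$.
\end{proposition}
\begin{proof}
Let $W\supset\Lambda_{\xi,\lambda}$ be the span of $C$, and let $c\in C$. The vectors
$$m=F_{i_1}\cdots F_{i_k}s\qquad(k\geqslant0,\ i_1,\ldots,i_k\in I,\ s\in S)$$
span $\Lambda_{\xi,\lambda}$, so $c$ appears in one such $m$. Let $u$ be $E_i$ or $F_i$ with $i\in I$. By Corollary \ref{cor:EF}, the coordinates of $m$ and the matrix entries of $u$ lie in $\NN[v,v^{-1}]$. There is thus no cancellation, and every basis element appearing in $uc$ appears in $um\in\Lambda_{\xi,\lambda}$. Hence $W$ is a graded $\UU$-submodule of $\tL_{\xi\odot\lambda}$.

Suppose that $c\notin S$. Then $k\geqslant1$, so $m\in F_i\tL_{\xi\odot\lambda}$ for $i=i_1$. This subspace is spanned by canonical basis elements by Theorem \ref{thm:Lusztig}(b),(c), so it contains $c$. By \eqref{eq:sl2} we have $E_ic\neq0$, which proves (a).

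For the same $c$ and $i$, apply \eqref{eq:sl2} to $W$ and write $c=w+F_iw'$ with $w,w'\in W$ and $E_iw=0$. Then $w\in\ker E_i\cap F_i\tL_{\xi\odot\lambda}=0$. So every $c\in C$ either lies in $S$, or equals $F_iw'$ for some $i\in I$ and some $w'\in W$ of degree $|c|-i$. Induction on $\tr|c|$ gives $C\subset\Lambda_{\xi,\lambda}$, which proves (b).
\end{proof}

\begin{theorem}\label{thm:main}
The map $\varphi:\Lambda_{\xi,\lambda}\rightarrow\Lambda_\xi\otimes\Lambda_\lambda$ is a $\UU$-module isomorphism. It carries the basis $C\subset\tB(\tL_{\xi\odot\lambda})$ onto the canonical basis $\BB(\Lambda_\xi\otimes\Lambda_\lambda)$.
\end{theorem}
\begin{proof}
Let $c\in C$, and expand $\chi(c)$ as in Lemma \ref{lem:cartan}. The map $p\otimes\Id$ deletes some pure tensors from this expansion and leaves the others unchanged. By Proposition \ref{prop:phi}, the result $\varphi(c)$ lies in $\Lambda_\xi\otimes\Lambda_\lambda$ and is $\Psi$-fixed. By Lemma \ref{lem:factors}(b), the surviving pure tensors therefore lie in $\BB(\Lambda_\xi)\otimes\BB(\Lambda_\lambda)$. Now Theorem \ref{thm:BW}(a) gives
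$$\varphi(c)=\begin{cases}b_1\diamondsuit b_2&\textrm{if }t(c)=b_1\otimes b_2\textrm{ survives},\\0&\textrm{if }t(c)\textrm{ is deleted}.\end{cases}$$
Since $t$ is injective, the elements of $C$ not killed by $\varphi$ go to distinct canonical basis elements.

Suppose that $\varphi(c)=0$ for some $c\in C$, and choose $c$ with $\tr|c|$ minimal. For $i\in I$, the vector $E_ic$ lies in $\ker\varphi$. It is a linear combination of elements of $C$ of smaller degree, and their images are linearly independent. So $E_ic=0$. By Proposition \ref{prop:basis}(a), we have $c=(\theta_\lambda b)^-\eta$ with $b\in\BB$, and \eqref{eq:phi} gives $b^-\eta_\xi\otimes\eta_\lambda=0$. Thus $b\in\sum_{i\in I}\ff\theta_i^{\langle i,\xi\rangle+1}$. Since $\langle i,\xi\rangle=\langle i,\xi\odot\lambda\rangle$, this forces $b^-\eta=0$ and $c=0$, a contradiction.

Hence $\varphi$ maps the basis $C$ injectively into $\BB(\Lambda_\xi\otimes\Lambda_\lambda)$. As $\varphi$ is surjective, the theorem follows.
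\end{proof}

\subsection{Example}
Take $I=\{i\}$ and $\langle i,\xi\rangle=\langle i,\lambda\rangle=1$, and write $F=F_i$ and $G=F_{i'}$. The framed datum has type $A_2$, and $\chi$ embeds the adjoint module in the tensor product of the two $3$-dimensional modules. The set $C$ has four elements, with images
\begin{align*}
\chi(G\eta)&=\eta'\otimes G\eta'',&\chi(FG\eta)&=\eta'\otimes FG\eta''+v^{-1}F\eta'\otimes G\eta'',\\
\chi(F^{(2)}G\eta)&=F\eta'\otimes FG\eta'',&\chi(GF\eta)&=F\eta'\otimes G\eta''+v^{-1}GF\eta'\otimes\eta''.
\end{align*}
The projection deletes only the term $v^{-1}GF\eta'\otimes\eta''$. With $\eta_\xi=\eta'$ and $\eta_\lambda=G\eta''$, what remains is the canonical basis of $\Lambda_\xi\otimes\Lambda_\lambda$. The deleted term is the reason why $\varphi$ is not an isometry: we have $(GF\eta,GF\eta)=1+v^{-2}$, while $(\varphi(GF\eta),\varphi(GF\eta))=1$.

\subsection{Positivity}
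We recover \cite[Corollary 4.8, Theorem 4.12]{Fang-Lan-2025}.

\begin{theorem}\label{thm:positive}
For any $Y$-regular root datum of symmetric type and any dominant $\xi,\lambda$, the following statements hold.\\
{\rm(a)} Each $b_1\diamondsuit b_2$ lies in $b_1\otimes b_2+v^{-1}\NN[v^{-1}][\BB(\Lambda_\xi)\otimes\BB(\Lambda_\lambda)]$.\\
{\rm(b)} For $i\in I$, the matrices of $E_i$ and $F_i$ in the basis $\BB(\Lambda_\xi\otimes\Lambda_\lambda)$ have entries in $\NN[v,v^{-1}]$.
\end{theorem}
\begin{proof}
The pure tensors and the operators $E_i,F_i,\Psi$ depend only on the Cartan datum and on the integers $\langle i,\xi\rangle$ and $\langle i,\lambda\rangle$. So we may take $Y=\ZZ[I]$. By the proof of Theorem \ref{thm:main}, $b_1\diamondsuit b_2$ is obtained by deleting terms from some $\chi(c)$ with $t(c)=b_1\otimes b_2$. Hence (a) follows from Lemma \ref{lem:cartan}. The matrices in (b) are those of $E_i$ and $F_i$ in the basis $C$, so (b) follows from Corollary \ref{cor:EF} for $\tL_{\xi\odot\lambda}$.
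\end{proof}

\subsection{Generalized case}\label{sec:general}
Let $\lambda_1,\ldots,\lambda_n\in X$ be dominant. We iterate the framing, as proposed in \cite[Section 4.4]{Fang-Lan-2025}, see also \cite[Section 7]{Fang-He-2026}. Start with $I_1=I$, $\UU_1=\UU$ and $\zeta_1=\lambda_1$. For $k\geqslant2$, extend $\lambda_k$ to a weight $\hat\lambda_k$ of $\UU_{k-1}$ that vanishes on $I_{k-1}\setminus I$. Apply section \ref{sec:framed} to $\UU_{k-1}$ with $J=I\subset I_{k-1}$. Call the resulting index set $I_k$ and the resulting algebra $\UU_k$, and put $\zeta_k=\zeta_{k-1}\odot\hat\lambda_k$. Thus $I_n$ has $n-1$ framing vertices attached to each $i\in I$. Let $V_k$ be the simple $\UU_k$-module of highest weight $\zeta_k$.

\begin{theorem}\label{thm:general}
There is a $\UU$-module embedding $\iota_n$ of $T_n=\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}$ in $V_n$, with image
$$(\ff\theta_{\hat\lambda_n}\ff\cdots\ff\theta_{\hat\lambda_2}\ff)^-\eta_{\zeta_n},$$
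which sends $\BB(T_n)$ into the canonical basis of $V_n$. Both parts of Theorem {\rm\ref{thm:positive}} hold for $T_n$.
\end{theorem}
\begin{proof}
Put $\iota_1=\Id$, and let $n\geqslant2$. The highest weight vector of the $\UU_{n-1}$-module $\Lambda_{\hat\lambda_n}$ generates a copy of $\Lambda_{\lambda_n}$ over $\UU$, and $\BB(\Lambda_{\lambda_n})\subset\BB(\Lambda_{\hat\lambda_n})$. Tensoring $\iota_{n-1}$ with this inclusion gives a $\UU$-module embedding
$$\kappa:T_n\rightarrow V_{n-1}\otimes\Lambda_{\hat\lambda_n}.$$
By \eqref{eq:generate}, the vectors $b^-(d\otimes\eta_{\lambda_n})$ with $b\in\BB$ and $d\in\BB(T_{n-1})$ span $T_n$. They and their images are $\Psi$-fixed by \eqref{eq:Psi}, so $\kappa$ commutes with $\Psi$. By Theorem \ref{thm:BW}(b), the set $D=\BB(T_{n-1})\otimes\BB(\Lambda_{\lambda_n})$ is a $\ZZ[v^{-1}]$-basis of $\mathcal{L}(T_n)$. By induction, $\kappa$ maps it injectively to pure tensors.

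Let $e=b_1\diamondsuit\cdots\diamondsuit b_n$ and $d=b_1\diamondsuit\cdots\diamondsuit b_{n-1}$. Then $e\in d\otimes b_n+v^{-1}\mathcal{L}(T_n)$, so Theorem \ref{thm:BW}(a) gives
$$\kappa(e)=\iota_{n-1}(d)\diamondsuit b_n.$$
Let $\varphi$ be the isomorphism of Theorem \ref{thm:main} for $\UU_{n-1}$ and the weights $\zeta_{n-1},\hat\lambda_n$. Then $\iota_n=\varphi^{-1}\kappa$ sends $\BB(T_n)$ into the canonical basis of $V_n$. If $\iota_{n-1}(m)=y^-\eta_{\zeta_{n-1}}$ and $x\in\ff$, then \eqref{eq:phi} gives $\iota_n(x^-(m\otimes\eta_{\lambda_n}))=(x\theta_{\hat\lambda_n}y)^-\eta_{\zeta_n}$. Together with \eqref{eq:generate}, this determines the image.

For the positivity we may again take $Y=\ZZ[I]$. Theorem \ref{thm:positive}(a), applied to $\kappa(e)$, gives $e\in d\otimes b_n+v^{-1}\NN[v^{-1}][D]$, so part (a) for $T_n$ follows by induction. Part (b) follows from Corollary \ref{cor:EF} for $V_n$.
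\end{proof}

\end{document}
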